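\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ol{\overline}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\PsAut{\mathrm{PsAut}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Eff{\mathrm{Eff}}
\newcommand\Bigc{\mathrm{Big}}
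\newcommand\Nef{\mathrm{Nef}}
\newcommand\Nefe{\mathrm{Nef}^e}
\newcommand\Mov{\overline{\mathrm{Mov}}}
\newcommand\Move{\overline{\mathrm{Mov}}{}^e}
\newcommand\Movo{\mathrm{Mov}^{\circ}}
\newcommand\Movp{\mathrm{Mov}^{+}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cone conjectures beyond Calabi--Yau pairs]{Cone conjectures beyond Calabi--Yau pairs, and the cusp of the K\"ahler moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gachet, Lin, Stenger and Wang proved that four versions of the cone conjecture are equivalent for klt Calabi--Yau pairs, assuming that good minimal models exist. We extend this equivalence to generalized klt Calabi--Yau pairs, for which good minimal models can fail to exist, and to any group of lattice symmetries of the Mori chamber decomposition. We also add equivalent statements of two new kinds: the Noetherianity of a ring of invariant power series, and the existence of a completion of the K\"ahler moduli space at the large radius limit. The movable cone conjecture is shown to imply the effective one on every $\QQ$-factorial projective variety, in any characteristic. Finally, we show that the equivalence fails for log canonical Calabi--Yau pairs.
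\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with equivalent forms of the following conjecture \cite{Mo93,Mo96,Ka97,To10}.

\begin{conjecture*}[Kawamata--Morrison--Totaro]
Let $(X,\Delta)$ be a $\QQ$-factorial projective klt Calabi--Yau pair over $\CC$. Then each of the following actions has a rational polyhedral fundamental domain:
\begin{enumerate}
\item that of $\Aut^*(X,\Delta)$ on $\Nefe(X)=\Nef(X)\cap\Eff(X)$;
\item that of $\PsAut^*(X,\Delta)$ on $\Move(X)=\Mov(X)\cap\Eff(X)$.
\end{enumerate}
\end{conjecture*}

The star denotes the image of a group in $\GL(N^1(X)_\RR)$. For a convex cone $\cC$, we write $\cC^\circ$ for its interior, $\cC^\vee$ for its closed dual cone, and $\cC^+$ for the cone generated by the rational points of $\ol\cC$.

Gachet, Lin, Stenger and Wang \cite[Theorem 1.4]{GLSW24} proved that the second statement is equivalent to its analogue for $\Eff(X)$, and to two statements about Mori chambers. They assume the existence of good minimal models. That assumption has since been established by OpenAI (see \cite[Theorem 1.1]{HJL26}), so removing it for klt pairs is no longer an issue.

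Our main result, Theorem~\ref{thm-main}, strengthens their theorem in two other directions. It applies to varieties on which good minimal models do not exist, and it adds equivalent statements in which no polyhedral cone appears. Proposition~\ref{prop-sharp} gives limits to further extensions.

\subsection{The varieties and the groups}

Let $X$ be a normal $\QQ$-factorial projective variety. Let $\Lambda\subset N^1(X)_\RR$ be the lattice of classes of Weil divisors. As in \cite{GLSW24}, a birational contraction $f\colon X\dashrightarrow Y$ to a normal $\QQ$-factorial projective variety defines a \emph{Mori chamber}
\[
\Eff(X;f)=f^*\Nefe(Y)+\sum_{E\text{ contracted by }f}\RR_{\ge0}[E],
\]
where $E$ runs over prime divisors. We call the chamber \emph{small} if $f$ contracts no divisor.

\begin{definition}
A subgroup $\Gamma\le\GL(\Lambda)$ is \emph{admissible} if it preserves $\Eff(X)$ and $\Mov(X)$ and permutes the Mori chambers.

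A complex variety $X$ as above is of \emph{generalized Calabi--Yau type} if it underlies a generalized klt pair $(X,B+M)$, in the sense of \S\ref{ssec-gen}, with $K_X+B+M\equiv0$.
\end{definition}

Every subgroup of $\PsAut^*(X)$ is admissible. Varieties of generalized Calabi--Yau type include those underlying a klt Calabi--Yau pair, and all $\QQ$-factorial projective klt varieties with $-K_X$ nef.

On such a variety, a nef effective divisor need not be numerically equivalent to a semiample one. An example is the section of self-intersection zero on the ruled surface given by the non-split extension of $\mathcal O$ by $\mathcal O$ over an elliptic curve. Moreover, the natural group need not consist of pseudo-automorphisms. For the blow-up of $\PP^2$ at nine very general points it is the affine Weyl group of type $E_8$; compare \cite{LSX26}.

\subsection{Invariant power series and the K\"ahler moduli space}\label{ssec-objects}

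Let $\Lambda$ be any lattice and put $V=\Lambda\otimes\RR$. Let $\cC\subset V$ be a convex cone containing $0$, with nonempty interior, whose closure contains no line. Let $\Gamma\le\GL(\Lambda)$ preserve $\cC$. The formal sums $\sum_{p\in\cC\cap\Lambda}a_px^p$ with $a_p\in\CC$ form a ring $\CC[[\cC\cap\Lambda]]$, and we set
\[
R(\cC,\Gamma)=\CC[[\cC\cap\Lambda]]^\Gamma .
\]
The ring $R(\cC^\vee,\Gamma)$ is defined in the same way with the dual lattice. When $\cC$ is a cone of divisors, it is a ring of invariant power series in curve classes, that is, an invariant Novikov ring.

Let $\Gamma(3)$ be the kernel of $\Gamma\to\GL(\Lambda/3\Lambda)$. It is torsion-free and has finite index. The quotient
\[
\cM(\cC,\Gamma)=(V+i\,\cC^\circ)\big/\big(\Lambda\rtimes\Gamma(3)\big)
\]
is a complex manifold. For the nef or the movable cone of a Calabi--Yau variety, this is Morrison's K\"ahler moduli space \cite{Mo93,Mo96}, with a level structure.

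\begin{definition}\label{def-cusp}
We say that $\cM(\cC,\Gamma)$ has a \emph{completable cusp} if there are
\begin{itemize}
\item an open subset $U\subset\cM(\cC,\Gamma)$,
\item a reduced complex space $\ol U$ containing $U$ as the complement of a nowhere dense closed analytic subset,
\item a compact subset $K\subset\ol U$,
\end{itemize}
such that, for every $w\in\cC^\circ$, the point $[isw]$ lies in $K\cap U$ for all large real $s$.
\end{definition}

Mirror symmetry predicts such a completion, because the other side of the mirror is an algebraic moduli space. Morrison proposed the cone conjecture as a sufficient condition for constructing one. Theorem~\ref{thm-cusp} shows that his condition is also necessary.

\subsection{The main result}

\begin{theorem}\label{thm-main}
Let $X$ be a normal $\QQ$-factorial projective variety over an algebraically closed field $k$, and let $\Gamma$ be an admissible group. Consider the following statements.
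\begin{enumerate}
\item $\Gamma$ has a rational polyhedral fundamental domain on $\Move(X)$.
\item $\Gamma$ has a rational polyhedral fundamental domain on $\Eff(X)$.
\item
\begin{enumerate}
\item On each small Mori chamber, its stabilizer in $\Gamma$ has a rational polyhedral fundamental domain.
\item The small Mori chambers form finitely many $\Gamma$-orbits.
\end{enumerate}
\item Statements \textup{(3a)} and \textup{(3b)} hold for all Mori chambers, small or not.
\item The ring $R(\Move(X),\Gamma)$ is Noetherian.
\item The ring $R(\Eff(X),\Gamma)$ is Noetherian.
\item $\Movp(X)\subset\Eff(X)$, and the ring $R(\Mov(X)^\vee,\Gamma)$ is Noetherian.
\item $\Movp(X)\subset\Eff(X)$, and $\cM(\Mov(X),\Gamma)$ has a completable cusp.
\end{enumerate}
Then the following hold.
\begin{itemize}
\item[(i)] If $k=\CC$ and $X$ is of generalized Calabi--Yau type, all eight statements are equivalent.
\item[(ii)] Without any assumption on $X$ or $k$,
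\[
(1)\Leftrightarrow(5)\Leftrightarrow(7)\Leftrightarrow(8)\ \Longrightarrow\ (2)\Leftrightarrow(6).
\]
\end{itemize}
\end{theorem}

Part (ii) uses no minimal model theory. Part (i) uses termination with scaling (Theorem~\ref{thm-term}), which in high dimension rests on the 2026 results quoted above. It makes no use of semiampleness of the resulting nef divisors.

Taking $\Gamma=\PsAut^*(X,\Delta)$ recovers \cite[Theorem 1.4]{GLSW24}; the stabilizers are identified in \cite[Corollary 5.1]{GLSW24}. The finiteness statements there count isomorphism classes of pairs rather than orbits of chambers. Finiteness of orbits implies finiteness of isomorphism classes, and for small chambers the two are equivalent.

\subsection{Limits of the equivalence}

The klt assumption in (i) cannot be relaxed to log canonicity, and the one-way implication in (ii) cannot be reversed. Nor can Noetherianity be replaced by finite generation of the monoid of effective classes up to $\Gamma$.

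\begin{proposition}\label{prop-sharp}
The following exist over $\CC$.
\begin{itemize}
\item[(a)] A smooth threefold with a smooth anticanonical divisor, for which \textup{(2)} holds while \textup{(1)} and \textup{(3)} fail, for every admissible group.
\item[(b)] A smooth fourfold with a simple normal crossing anticanonical divisor, for which \textup{(1)} and \textup{(2)} hold while \textup{(3)} fails, for every admissible group.
\item[(c)] An abelian surface $X$ and a group $\Gamma\le\Aut^*(X)$ such that one $\Gamma$-orbit generates the monoid $\Eff(X)\cap\Lambda$, while all eight statements fail.
\end{itemize}
\end{proposition}

\subsection{Context and relation to other works}

The closest earlier results are \cite{GLSW24} and those of Li--Zhao \cite{LZ22} and F.~Xu \cite{Xu24}. Xu works with klt Calabi--Yau pairs and assumes minimal models and non-vanishing. Choi, Li, Li and Zhou \cite{CLLZ25} go beyond Calabi--Yau pairs with their Morrison--Kawamata dream spaces, whose Cox rings are studied in \cite{OYZ26}. Effective divisors on those spaces have good minimal models, so their setting contains neither part of Theorem~\ref{thm-main}.

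Several ideas below are borrowed. Looijenga's theory \cite{Lo14} is used throughout. Section~\ref{sec-chambers} adapts the geography of models of Shokurov and Choi \cite{SC11} and arguments of Birkar \cite{Bi11}. The passage between cones and chambers in Section~\ref{sec-proof} follows \cite{GLSW24}. Section~\ref{sec-moveff} rests on Nakayama's decomposition \cite{Na04}. The power sums in Theorem~\ref{thm-noether} come from E.~Noether's proof of finite generation of invariants. The construction of a completion in Theorem~\ref{thm-cusp} is the known toroidal one \cite{AMRT10,Ts83,Mo93}; our contribution there is the converse. The threefold in Proposition~\ref{prop-sharp}(a) is of the kind constructed by Cutkosky \cite{Cu00}.

The statement one would most like is that (1)--(8) are true for every klt Calabi--Yau pair, with $\Gamma=\PsAut^*(X,\Delta)$. This is the cone conjecture itself, and we do not prove it. For rationally connected $X$, statement (1) is a theorem of Xu \cite[Theorem 1.3]{Xu26}, given good minimal models. In that case all eight statements therefore hold.

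\subsection*{Organization of the paper}
Section~\ref{sec-prelim} collects the results we quote. Section~\ref{sec-convex} treats invariant power series and cusps for an arbitrary cone. Section~\ref{sec-chambers} studies Mori chambers on varieties of generalized Calabi--Yau type. Section~\ref{sec-moveff} passes from the movable to the effective cone on any variety. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}, and Proposition~\ref{prop-sharp} in Section~\ref{sec-examples}.

\section{Notation and preliminaries}\label{sec-prelim}

\subsection{Actions of polyhedral type}

Let $\Lambda$, $V$, $\cC$ and $\Gamma$ be as in \S\ref{ssec-objects}. A \emph{rational polyhedral fundamental domain} on $\cC$ is a rational polyhedral cone $\Pi$ with $\Gamma\cdot\Pi=\cC$ and $\gamma\Pi^\circ\cap\Pi^\circ=\emptyset$ for $\gamma\ne1$. The action is \emph{of polyhedral type} if $\cC^\circ\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\ol\cC$. The latter property depends only on $\cC^\circ$. It is unchanged on passing to a subgroup of finite index, since $\Pi$ can be replaced by a sum of finitely many translates.

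\begin{theorem}[Looijenga]\label{thm-loo}
The following hold.
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 3.8]{Lo14}} If $\Pi_1,\Pi_2\subset\ol\cC$ are rational polyhedral cones, only finitely many distinct cones have the form $\gamma\Pi_1\cap\Pi_2$ with $\gamma\in\Gamma$.
\item[(b)] \textup{\cite[Proposition-Definition 4.1]{Lo14}} The action on $\cC$ is of polyhedral type if and only if the dual action on $\cC^\vee$ is.
\item[(c)] \textup{\cite[Application 4.14]{Lo14}} If the action is of polyhedral type, there is an integral $\xi$ in the interior of $\cC^\vee$ such that
\[
\Pi_\xi=\{x\in\cC^+:\xi(x)\le\xi(\gamma x)\text{ for all }\gamma\in\Gamma\}
\]
is a rational polyhedral fundamental domain on $\cC^+$.
\end{itemize}
\end{theorem}

\subsection{Birational contractions}\label{ssec-bc}

Unless stated otherwise, varieties are normal, $\QQ$-factorial and projective. The classes of Weil divisors form a lattice, as one sees by pushing forward from a regular alteration. Note that $\Eff(X)\subset\Eff(X)^+$, and that a rational class in $\Eff(X)$ is the class of an effective $\QQ$-divisor.

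Let $f\colon X\dashrightarrow Y$ be a birational contraction. Resolve it by birational morphisms $p\colon W\to X$ and $q\colon W\to Y$, with $W$ normal and projective. For an $\RR$-divisor $D$ on $X$, put
\[
F_f(D)=p^*D-q^*f_*D .
\]
This divisor is $q$-exceptional and linear in $D$. By the negativity lemma \cite[Lemma 3.39]{KM98}, it vanishes if $D\equiv0$. For $D$ effective,
\begin{equation}\label{eq-chamber}
[D]\in\Eff(X;f)\iff f_*D\text{ is nef and }F_f(D)\ge0 .
\end{equation}
Indeed, $D=f^*f_*D+p_*F_f(D)$ gives one direction. For the other, the negativity lemma shows that $F_f(f^*N)\ge0$ when $N$ is nef, and $F_f(E)=p^*E$ when $E$ is contracted by $f$. The same formula for $D$ shows that each Mori chamber has nonempty interior.

\subsection{Generalized pairs}\label{ssec-gen}

Here the base field is $\CC$. A \emph{generalized pair} $(X,B+M)$ consists of an effective $\RR$-divisor $B$, a projective resolution $\pi\colon X'\to X$, and a nonnegative real combination $M'$ of nef Cartier divisors on $X'$, with $M=\pi_*M'$. These are the NQC generalized pairs of \cite{HL22}. Taking $\pi$ to be a log resolution, write
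\[
K_{X'}+B'+M'=\pi^*(K_X+B+M).
\]
The pair is \emph{generalized klt} if the coefficients of $B'$ are less than $1$.

Suppose the pair is generalized klt of dimension $n$. For every ample $\RR$-divisor $A$, there is a klt pair $(X,\Delta_A)$ with $K_X+\Delta_A\sim_\RR K_X+B+M+A$; see \cite[\S4]{BZ16}. Letting $A$ tend to $0$, we get the following from the cone theorem \cite[Theorem 3.7]{KM98} and \cite{BCHM10}, for every $(K_X+B+M)$-negative extremal ray.
\begin{itemize}
\item The ray contains curves, and a curve $C$ of minimal degree in it satisfies $-(K_X+B+M)\cdot C\le2n$.
\item The ray can be contracted. A line bundle of degree zero on it is the pullback of a line bundle.
\item The divisorial contraction or the flip is again $\QQ$-factorial and generalized klt.
\end{itemize}

\begin{theorem}\label{thm-term}
Let $(X,B+M)$ be generalized klt, with $K_X+B+M$ pseudo-effective. Then a $(K_X+B+M)$-MMP with scaling of an ample divisor terminates with a nef model.
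\end{theorem}

By Lazi\'c--Tsakanikas \cite{LT22} and Han--Li \cite{HL22}, this follows from the existence of minimal models for smooth varieties. The latter is classical in dimension at most four, and is contained in \cite[Theorem 1.1]{HJL26} in general. See also \cite{Ope26} for generalized pairs with rational coefficients.

Now assume that $K_X+B+M\equiv0$. If $D$ is effective and $\eta>0$ is small, then $(X,B+\eta D+M)$ is generalized klt, with adjoint class $\eta[D]$. We call its MMP a \emph{$D$-MMP}. Since $F_f(K_X+B+M)=0$, the target of any birational contraction $f\colon X\dashrightarrow Y$ is again of generalized Calabi--Yau type.

\section{Convex geometry}\label{sec-convex}

In this section $\Lambda$, $V$, $\cC$ and $\Gamma$ are as in \S\ref{ssec-objects}, and $r=\dim V$.

\subsection{Two consequences of Looijenga's finiteness theorem}

\begin{lemma}\label{lem-closure}
Let $\Pi\subset\ol\cC$ be a rational polyhedral cone such that $\Gamma\cdot\Pi$ contains all rational points of $\cC^\circ$. Let $\cC_1\supset\cC$ be a $\Gamma$-invariant convex cone whose closure contains no line. Then
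\[
\Gamma\cdot\Pi=\cC^+=\ol\cC\cap\cC_1^+ .
\]
\end{lemma}

\begin{proof}
The inclusions from left to right are clear. Let $x\in\ol\cC\cap\cC_1^+$. Choose a rational polyhedral cone $\Sigma\subset\cC_1^+$ containing $x$ and a nonempty open subset of $\cC^\circ$. By Theorem~\ref{thm-loo}(a) for $\cC_1$, the set $\Sigma\cap\Gamma\cdot\Pi$ is closed. It contains the rational points of $\Sigma^\circ\cap\cC^\circ$, and $x$ is a limit of such points.
\end{proof}

Combining this with Theorem~\ref{thm-loo}(c) gives the following criterion.

\begin{corollary}\label{cor-domain}
The group $\Gamma$ has a rational polyhedral fundamental domain on $\cC$ if and only if the action is of polyhedral type and $\cC=\cC^+$.
\end{corollary}

\begin{lemma}\label{lem-proper}
The following subsets of $\Gamma$ are finite:
\begin{itemize}
\item[(a)] $\{\gamma:\gamma B_1\cap B_2\neq\emptyset\}$, for $B_1\subset\cC^\circ$ compact and $B_2\subset V$ bounded;
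\item[(b)] $\{\gamma:\gamma\Pi_1\cap\Pi_2\cap\cC^\circ\ne\emptyset\}$, for rational polyhedral cones $\Pi_1,\Pi_2\subset\ol\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a ball around $0$ such that $y\pm x\in\cC$ for all $y\in B_1$ and all $x$ in the ball. If $\gamma y\in B_2$, the vectors $\gamma(y\pm x)\in\cC$ have bounded sum. As $\ol\cC$ contains no line, both are bounded. So $\gamma$ lies in a bounded subset of $\GL(\Lambda)$.

(b) Such a $\gamma$ maps $\Pi_1\cap\gamma^{-1}\Pi_2$ onto $\gamma\Pi_1\cap\Pi_2$. Both cones range over finite sets by Theorem~\ref{thm-loo}(a). The sum of the primitive generators of the first cone lies in $\cC^\circ$, and $\gamma$ maps it to the corresponding sum for the second. Now apply (a).
\end{proof}

\subsection{Noetherianity of the ring of invariants}

Put $P=\cC\cap\Lambda$. For $j\ge1$, let $P_j\subset P$ be the set of sums of $j$ nonzero elements of $P$. These sets are $\Gamma$-invariant and decrease with $j$.

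\begin{theorem}\label{thm-noether}
The following are equivalent.
\begin{itemize}
\item[(a)] The action on $\cC$ is of polyhedral type, and $\cC^+\subset\cC$.
\item[(b)] The ring $R=R(\cC,\Gamma)$ is Noetherian.
\item[(c)] The ideal $\fm\subset R$ of series without constant term is finitely generated.
\item[(d)] The set $P\setminus P_{r+1}$ consists of finitely many $\Gamma$-orbits.
\end{itemize}
\end{theorem}

\begin{proof}
For $p\in P$, let $\theta_p=\sum_{q\in\Gamma p}x^q\in R$.

(a)$\Rightarrow$(b). Take $\xi$ and $\Pi=\Pi_\xi$ as in Theorem~\ref{thm-loo}(c), and give $x^p$ the degree $\xi(p)$. There are finitely many monomials in each degree. So the \emph{initial form} of a nonzero series, meaning its part of lowest degree, is a polynomial. If the series is invariant, each exponent of its initial form minimizes $\xi$ on its orbit, and hence lies in $\Pi$. The initial forms of elements of $R$ therefore span a graded subalgebra
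\[
S\subset\CC[\Pi\cap\Lambda].
\]

Let $p\in\Pi\cap\Lambda$; then $p\in P$ by (a). The set $O=\Gamma p\cap\Pi$ is finite. For each $j\ge1$, the initial form of $\theta_{jp}$ is the power sum $\sum_{q\in O}(x^q)^j$. By Newton's identities, $\prod_{q\in O}(T-x^q)$ has coefficients in $S$. Thus the finitely generated algebra $\CC[\Pi\cap\Lambda]$ is integral over $S$, and $S$ is finitely generated by the Artin--Tate lemma.

Choose $f_1,\dots,f_m\in\fm$ whose initial forms generate $S$. Subtracting initial forms one degree at a time, we see that the homomorphism $\CC[[t_1,\dots,t_m]]\to R$, $t_i\mapsto f_i$, is surjective.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). Since $R/\fm=\CC$, the vector space $R/\fm^{r+1}$ has finite dimension. Elements of $\fm^{r+1}$ are supported in $P_{r+1}$. Hence the series $\theta_p$, for $p$ in distinct orbits of $P\setminus P_{r+1}$, are linearly independent modulo $\fm^{r+1}$.

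(d)$\Rightarrow$(a). Let $v_1,\dots,v_m$ represent these orbits. Only finitely many $p\in P$ satisfy $v_i-p\in P$ for some $i$. Let $\Pi\subset\cC$ be the cone they generate.

Given $x\in P\setminus\{0\}$, write $x=p_1+\dots+p_\ell$ with $p_j\in P\setminus\{0\}$ and $\ell$ maximal. The maximum exists because an integral linear form that is positive on $\ol\cC\setminus\{0\}$ bounds $\ell$. By Carath\'eodory's theorem, $x$ lies in the cone generated by $\{p_j\}_{j\in J}$ for some set $J$ of at most $r$ indices. The sum $v=\sum_{j\in J}p_j$ is not in $P_{r+1}$, since otherwise $x$ would have a longer decomposition. So $\gamma v=v_i$ for some $\gamma$ and $i$. Then $\gamma p_j\in\Pi$ for all $j\in J$, and $\gamma x\in\Pi$.

Lemma~\ref{lem-closure} now gives $\cC^+=\Gamma\cdot\Pi\subset\cC$.
\end{proof}

\subsection{Completing the cusp}

\begin{theorem}\label{thm-cusp}
The manifold $\cM(\cC,\Gamma)$ has a completable cusp if and only if the action of $\Gamma$ on $\cC$ is of polyhedral type.
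\end{theorem}

This applies in particular to $\Aut^*(X)$ acting on the nef cone, which is the setting of \cite{Mo93}. For the proof we replace $\Gamma$ by $\Gamma(3)$, and write $C=\cC^\circ$ and $\Omega=V+iC$. By Lemma~\ref{lem-proper}(a), the group $\Lambda\rtimes\Gamma$ acts properly and freely on $\Omega$. So $\Omega\to\cM=\cM(\cC,\Gamma)$ is a covering. Let $\DD$ be the unit disc and $\HH$ the upper half-plane.

\begin{lemma}\label{lem-monodromy}
Let $\varphi\colon\HH\to\Omega$ be holomorphic, with $\varphi(z+1)=\gamma\varphi(z)+\lambda$ for some $\gamma\in\Gamma$ and $\lambda\in\Lambda$. Then $\gamma=1$.
\end{lemma}

\begin{proof}
Put $y=\im\varphi(i)$ and take $\xi$ in the interior of $\cC^\vee$. The function $h=\xi(\im\varphi)$ is positive and harmonic, so
\[
\int_\RR\frac{h(t+i)}{1+t^2}\,dt\le\pi h(2i)<\infty .
\]
We have $h(j+i)=\xi(\gamma^jy)$ for $j\in\ZZ$, and $\xi$ is comparable to a norm on $\ol\cC$. By Harnack's inequality,
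\[
\sum_{j\in\ZZ}\frac{\|\gamma^jy\|}{1+j^2}<\infty .
\]
Decompose $y$ into generalized eigenvectors $y_\mu$ of $\gamma$. If $y_\mu\neq0$, then $\|\gamma^jy_\mu\|$ is comparable to $|\mu|^j|j|^d$ as $|j|\to\infty$, for some integer $d\ge0$. Convergence forces $|\mu|=1$ and $d=0$. Thus $(\gamma^jy)_j$ is bounded, and $\gamma$ has finite order by Lemma~\ref{lem-proper}(a). Since $\Gamma$ is torsion-free, $\gamma=1$.
\end{proof}

\begin{lemma}\label{lem-polydisc}
Let $\psi\colon(\DD^*)^a\times\DD^b\to\cM$ be holomorphic. There is a rational polyhedral cone $\Pi\subset\ol\cC$ such that $\psi(q)$ lies in the image of $V+i(\Pi\cap C)$ whenever all $|q_j|\le\frac12$.
\end{lemma}

\begin{proof}
Lift $\psi$ to $\tau\colon\HH^a\times\DD^b\to\Omega$, where $q_j=e^{2\pi iz_j}$ for $j\le a$. By Lemma~\ref{lem-monodromy}, the monodromy around $q_j=0$ is the translation by some $\lambda_j\in\Lambda$. Hence
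\[
\tau=\sum_{j\le a}z_j\lambda_j+g(q),
\]
with $g$ holomorphic on $(\DD^*)^a\times\DD^b$.

Let $\xi\in\cC^\vee$ be integral. The function $e^{2\pi i\xi(\tau)}$ of $q$ is bounded, so it extends to $\DD^{a+b}$. It has no zero off the hyperplanes $q_j=0$, $j\le a$, so it is a monomial times a unit. Winding numbers show that the exponents of this monomial are the $\xi(\lambda_j)$. Therefore $\xi(\lambda_j)\ge0$, and $\xi(g)$ extends holomorphically. As $\xi$ was arbitrary, $\lambda_j\in\ol\cC$ and $g$ extends to $\DD^{a+b}$.

We can thus write
\[
\im\tau=\frac1{2\pi}\sum_{j\le a}\log\frac1{2|q_j|}\,\lambda_j+Y(q),
\]
with $Y$ pluriharmonic on $\DD^{a+b}$. On the torus where all $|q_j|=\frac12$, the map $Y$ equals $\im\tau$ and so takes values in $C$. By the Poisson formula, $Y$ maps the closed polydisc of radius $\frac12$ into the convex hull of these values. That hull is a compact subset of $C$, so it lies in a rational polyhedral subcone of $\ol\cC$. Adding the rays $\RR_{\ge0}\lambda_j$ gives $\Pi$.
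\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp}]
Let $U$, $\ol U$ and $K$ be as in Definition~\ref{def-cusp}. Replace $\ol U$ by a relatively compact open neighborhood of $K$. By Hironaka's theorem, after a proper modification which is an isomorphism over $U$, we may assume that $\ol U$ is smooth and that $\ol U\setminus U$ is a normal crossing divisor. Cover $K$ by finitely many coordinate polydiscs of radius $\frac12$ adapted to this divisor. Let $\Pi$ be the sum of the cones given by Lemma~\ref{lem-polydisc}. For each $w\in C$, some positive multiple of $w$ lies in $\Gamma\cdot\Pi$. So the action is of polyhedral type.

Conversely, assume that the action is of polyhedral type, and let $\Pi=\Pi_\xi$. The intersection $\Pi\cap\gamma^{-1}\Pi=\{x\in\Pi:\xi(\gamma x)=\xi(x)\}$ is a face of $\Pi$. Hence the faces of the translates of $\Pi$ form a $\Gamma$-invariant fan $\Sigma$. Let $T_\Sigma\supset T=V_\CC/\Lambda$ be its toric variety. The imaginary part defines a map $\im\colon T\to V$.

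Let $D\subset T_\Sigma$ be the union of all open sets $N$ such that $\im(N\cap T)\subset B+\sigma$ for some compact $B\subset C$ and some $\sigma\in\Sigma$. The set $D$ is open and $\Gamma$-invariant, and $D\cap T=\Omega/\Lambda$. Each $B+\sigma$ lies in $C$, and also in a rational polyhedral subcone of $\ol\cC$. Since $T$ is dense in $T_\Sigma$, Lemma~\ref{lem-proper}(b) shows that $\Gamma$ acts properly on $D$. So $\ol U=D/\Gamma$ is a normal complex space, and $U=\cM$ is the complement of a nowhere dense analytic subset.

Fix $y\in C$. Let $Z$ be the closure in $T_\Sigma$ of $\{t\in T:\im t\in\Pi\cap(y+\ol\cC)\}$. It is compact, because it is contained in the subset of the affine chart of $\Pi$ where all regular characters have modulus at most $1$.

We claim that $Z\subset D$. Let $p\in Z$ lie in the torus orbit of a face $\sigma$ of $\Pi$. The imaginary part of $p$ is an element of $V/\RR\sigma$ in the closure of the image of $y+\ol\cC$. It therefore lifts to some $u\in C$. Let $m_1,\dots,m_l$ generate the monoid of integral points of $\sigma^\vee$. For $\varepsilon>0$, the inequalities
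\[
|e^{2\pi im_j}|<e^{-2\pi(m_j(u)-\varepsilon)}\qquad(1\le j\le l)
\]
define an open neighborhood $N$ of $p$ in the chart of $\sigma$. For $t\in N\cap T$, we have $m_j(\im t-u)>-\varepsilon$ for all $j$. So $\im t-u$ lies within distance $c\varepsilon$ of $\sigma$, with $c$ depending only on the $m_j$. Taking $\varepsilon$ small proves the claim.

Let $K$ be the image of $Z$ in $\ol U$. For $w\in C$, choose $\gamma$ with $\gamma w\in\Pi$. Then $s\gamma w\in\Pi\cap(y+\ol\cC)$ for large $s$, so $[isw]\in K$.
\end{proof}

\section{Chamber decompositions without semiampleness}\label{sec-chambers}

In this section $X$ is of generalized Calabi--Yau type and has dimension $n$.

\subsection{Mori chambers}

\begin{lemma}\label{lem-nef}
Let $D_1,\dots,D_m$ be effective Cartier divisors on $X$. Then the cone
\[
\Big\{a\in\RR_{\ge0}^m:\sum a_iD_i\text{ is nef}\Big\}
\]
is rational polyhedral. Moreover, a Mori chamber meets every rational polyhedral cone $\Sigma\subset\Eff(X)$ in a rational polyhedral cone.
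\end{lemma}

\begin{proof}
Choose $\eta>0$ such that each $(X,B+\eta D_i+M)$ is generalized klt. In every extremal ray that is negative for some $D_i$, take a curve $C$ of minimal degree. By \S\ref{ssec-gen}, all entries of the integer vector $(D_i\cdot C)_i$ are at least $-2n/\eta$. By Dickson's lemma, there are finitely many of these vectors, $v_1,\dots,v_l$, such that each of the others dominates one of them entrywise. For $a\in\RR^m_{\ge0}$, the divisor $\sum a_iD_i$ is nef if and only if it is nonnegative on all the curves $C$. This is equivalent to $a\cdot v_j\ge0$ for $1\le j\le l$.

For the chamber of $f\colon X\dashrightarrow Y$, choose effective Cartier divisors whose classes generate $\Sigma$, and use \eqref{eq-chamber}. The nefness of $f_*D$ is a rational polyhedral condition by the first assertion on $Y$. The condition $F_f(D)\ge0$ is a finite system of rational linear inequalities.
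\end{proof}

The usual proof that a polytope meets finitely many chambers works over the base of a semiample fibration. The next lemma replaces that step.

\begin{lemma}\label{lem-face}
Let $D_0,D_1$ be effective $\RR$-divisors with classes in $\Eff(X;g)$. If $[D_0+D_1]\in\Eff(X;f)$, then $[D_0]$ and $[D_1]$ lie in $\Eff(X;f)$. In particular, a Mori chamber that meets the interior of another one is equal to it.
\end{lemma}

\begin{proof}
Resolve $f\colon X\dashrightarrow Y$ and $g\colon X\dashrightarrow Z$ by morphisms $p,q,s$ from a common $W$ to $X,Y,Z$. By \eqref{eq-chamber}, we can write
\[
p^*D_i=P_i+F_i,\qquad p^*(D_0+D_1)=Q+F .
\]
Here $P_i=s^*g_*D_i$ and $Q=q^*f_*(D_0+D_1)$ are nef, $F_i\ge0$ is $s$-exceptional, and $F\ge0$ is $q$-exceptional.

The divisor $F_0+F_1-F=Q-P_0-P_1$ is anti-nef over $Y$ and has effective pushforward to $Y$. It is therefore effective. Arguing over $Z$ gives the opposite inequality. Hence $F_0+F_1=F$ and $P_0+P_1=Q$.

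It follows that each $F_i$ is $q$-exceptional and that each $P_i$ is numerically trivial over $Y$. The negativity lemma gives $P_i=q^*q_*P_i=q^*f_*D_i$. So $f_*D_i$ is nef and $F_f(D_i)=F_i\ge0$, which proves the first assertion.

Now let $x\in\Eff(X;f)$ be interior to $\Eff(X;g)$. For any $x_0\in\Eff(X;g)$, apply the first assertion to $x=\varepsilon x_0+(x-\varepsilon x_0)$ with $\varepsilon>0$ small. We get $\Eff(X;g)\subset\Eff(X;f)$. Then $x$ is interior to both chambers, and we can exchange their roles.
\end{proof}

\subsection{Covering a polyhedral cone}

\begin{lemma}\label{lem-local}
Let $\cP$ be the convex hull of finitely many effective $\RR$-divisors, and let $D_0\in\cP$. There is $\delta\in(0,1)$ such that, for every $D\in\cP$, the classes of $D_0$ and $D_\delta=(1-\delta)D_0+\delta D$ lie in a common Mori chamber.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-term}, there is a $D_0$-MMP $X\dashrightarrow X_0$ which makes $D_0$ nef. If $\delta$ is small, each of its finitely many steps is $D_\delta$-negative for all $D\in\cP$. We keep the same names for pushforwards of divisors.

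Apply Lemma~\ref{lem-nef} on $X_0$ to Cartier multiples of the components of $D_0$. It gives $D_0=\sum_jr_jN_j$, with $r_j>0$ and $N_j$ nef and Cartier. Choose $\eta>0$ such that $(X_0,B+\eta D+M)$ is generalized klt for all $D\in\cP$. Decrease $\delta$ so that
\begin{equation}\label{eq-delta}
2n\delta<\eta(1-\delta)r_j\quad\text{for all }j .
\end{equation}

Fix $D\in\cP$ and run a terminating $D_\delta$-MMP on $X_0$. We show by induction that its steps are $D_0$-trivial, that the $N_j$ remain nef and Cartier, and that the generalized pair with boundary $B+\eta D$ remains generalized klt.

Consider the ray contracted in one step. It is $D_\delta$-negative and $D_0$ is nef, so it is $D$-negative. The step therefore preserves the generalized klt property, and the ray contains a curve $C$ with $-\eta D\cdot C\le2n$. Then
\[
(1-\delta)r_j\,N_j\cdot C\le(1-\delta)D_0\cdot C<-\delta D\cdot C\le2n\delta/\eta .
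\]
By \eqref{eq-delta}, the nonnegative integer $N_j\cdot C$ is zero. So $N_j$ is linearly equivalent to the pullback of a nef Cartier divisor from the base of the contraction. It is thus nef and Cartier after the step, which completes the induction.

The composite $f\colon X\dashrightarrow Y$ of the two programs consists of steps that are $D_\delta$-negative and $D_0$-nonpositive. Hence $F_f(D_\delta)\ge0$ and $F_f(D_0)\ge0$. Both divisors are nef on $Y$, so \eqref{eq-chamber} applies to them.
\end{proof}

\begin{proposition}\label{prop-cover}
Every polyhedral cone contained in $\Eff(X)$ is covered by finitely many Mori chambers. The small Mori chambers lie in $\Move(X)$ and cover $\Movo(X)$.
\end{proposition}

\begin{proof}
We show by induction on $\dim\cP$ that the classes of any polytope $\cP$ as in Lemma~\ref{lem-local} are covered by finitely many chambers. If $\cP$ is a point, this is contained in that lemma. Otherwise, by compactness, it suffices to cover a neighborhood in $\cP$ of a given $D_0\in\cP$.

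Take $\delta$ from Lemma~\ref{lem-local}, and consider the neighborhood $\cP'=\{D_{\delta/2}:D\in\cP\}$. By induction, finitely many chambers cover the relative boundary of $\cP'$. Suppose that one of them contains the class of a boundary point $D_{\delta/2}$. Since $2D_{\delta/2}=D_0+D_\delta$, Lemmas~\ref{lem-local} and~\ref{lem-face} show that it also contains $[D_0]$. It then contains the segment joining these two classes. The segments from $D_0$ to the boundary cover $\cP'$, which proves the first assertion.

Small chambers lie in $\Move(X)$, since the strict transform of an ample divisor under a small map is movable. Finally, represent a class in $\Movo(X)$ by a positive combination $D$ of effective movable divisors. These divisors stay movable under flips, and they are nonnegative on curves that cover a divisor. So a terminating $D$-MMP contracts no divisor, and $[D]$ lies in the small chamber it defines.
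\end{proof}

\section{From the movable cone to the effective cone}\label{sec-moveff}

In this section $X$ is any normal $\QQ$-factorial projective variety over an algebraically closed field. We first give an elementary form of Nakayama's decomposition \cite[Chapter III]{Na04}, valid in any characteristic.

For a big $\QQ$-divisor $L$, let $N(L)$ be the limit of the eventually decreasing sequence $\frac1{m!}\mathrm{Fix}|m!L|$, where $\mathrm{Fix}$ denotes the fixed divisor. Put $P(L)=[L-N(L)]$. This class lies in $\Mov(X)$, as a limit of movable classes.

\begin{lemma}\label{lem-nakayama}
Let $L$ be a big $\QQ$-divisor.
\begin{itemize}
\item[(a)] If $G$ is an effective $\RR$-divisor with $[L-G]\in\Movo(X)$, then $N(L)\le G$.
\item[(b)] If $x\in\Mov(X)$ and $[L]-x$ is pseudo-effective, then $P(L)-x$ is pseudo-effective.
\end{itemize}
Consequently $P(L)$ is big and depends only on $[L]$, and $P$ commutes with every admissible group.
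\end{lemma}

\begin{proof}
(a) By approximation, we may assume that $G$ is a $\QQ$-divisor. Then $L-G$ is the sum of an ample $\QQ$-divisor and a nonnegative rational combination of movable divisors. So its sufficiently divisible multiples have no fixed divisor, and $N(L)\le G$.

(b) Let $a$ be an ample class such that $[L]-a$ is big. For $0<\varepsilon<1$, the class $x_\varepsilon=(1-\varepsilon)x+\varepsilon a$ lies in $\Movo(X)$, and $[L]-x_\varepsilon$ is big. Write $[L]-x_\varepsilon=[G]$ with $G\ge0$. By (a), the class $P(L)-x_\varepsilon=[G-N(L)]$ is effective. Now let $\varepsilon\to0$.

Taking $x=a$ in (b) shows that $P(L)$ is big. Also, (b) says that $P(L)$ is the largest element of $\Mov(X)$ below $[L]$ in the pseudo-effective order. This gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop-moveff}
Let $\Gamma$ be admissible, and let $\Pi\subset\Mov(X)$ be a rational polyhedral cone with $\Movo(X)\subset\Gamma\cdot\Pi$. Then there are prime divisors $E_1,\dots,E_m$ such that
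\[
\Gamma\cdot\Big(\Pi+\sum_{j=1}^m\RR_{\ge0}[E_j]\Big)=\Eff(X)^+ .
\]
\end{proposition}

\begin{proof}
For each face $\tau$ of $\Pi$ that contains a big class, fix such a class $x_\tau$. Write $x_\tau=a_\tau+[G_\tau]$, with $a_\tau$ ample and $G_\tau\ge0$. Let $E_1,\dots,E_m$ be the components of all the $G_\tau$. By Lemma~\ref{lem-closure}, it suffices to show that the class of every big $\QQ$-divisor $L$ lies in the left-hand side.

Lemma~\ref{lem-closure}, applied to $\Mov(X)\subset\ol{\Eff(X)}$, gives $\Mov(X)\cap\Bigc(X)\subset\Gamma\cdot\Pi$. By Lemma~\ref{lem-nakayama}, after translating $[L]$ by $\Gamma$, we may assume that $P(L)$ lies in the relative interior of one of the faces $\tau$.

For small $c>0$, we have $P(L)-cx_\tau\in\tau$. Hence the class
\[
y=P(L)-c[G_\tau]=ca_\tau+\big(P(L)-cx_\tau\big)
\]
lies in $\Movo(X)$. Put $N=N(L)$. For small $t>0$, the class $y+t[N]$ still lies in $\Movo(X)$, and
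\[
[L]=\big(y+t[N]\big)+\big[cG_\tau+(1-t)N\big].
\]
Lemma~\ref{lem-nakayama}(a) gives $N\le cG_\tau+(1-t)N$, that is, $tN\le cG_\tau$. So $N$ is supported on the $E_j$, and $[L]=P(L)+[N]$ has the required form.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We use Corollary~\ref{cor-domain} throughout. If the action of $\Gamma$ on $\Mov(X)$ is of polyhedral type, then Lemma~\ref{lem-closure} gives
\[
\Move(X)\subset\Mov(X)\cap\Eff(X)^+=\Movp(X).
\]
So, for any $X$, statement (1) is equivalent to
\begin{itemize}
\item[$(1')$] the action on $\Mov(X)$ is of polyhedral type, and $\Movp(X)\subset\Eff(X)$.
\end{itemize}

\subsection{Arbitrary varieties}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Theorem~\ref{thm-noether} for $\Move(X)$ gives $(1')\Leftrightarrow(5)$. The same theorem for the closed cone $\Mov(X)^\vee$, together with Theorem~\ref{thm-loo}(b), gives $(1')\Leftrightarrow(7)$. Theorem~\ref{thm-cusp} gives $(1')\Leftrightarrow(8)$. Since $\Eff(X)\subset\Eff(X)^+$, Theorem~\ref{thm-noether} for $\Eff(X)$ gives $(2)\Leftrightarrow(6)$.

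Assume (1), and let $\Pi\subset\Move(X)$ be a fundamental domain. The cone $\Pi+\sum_j\RR_{\ge0}[E_j]$ of Proposition~\ref{prop-moveff} lies in $\Eff(X)$. Hence the action on $\Eff(X)$ is of polyhedral type and $\Eff(X)^+=\Eff(X)$. This is (2).
\end{proof}

\subsection{Varieties of generalized Calabi--Yau type}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
By (ii), it remains to prove $(2)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1')$.

$(2)\Rightarrow(4)$. Let $\Sigma$ be a fundamental domain on $\Eff(X)$. By Proposition~\ref{prop-cover}, it is covered by Mori chambers $\cC_1,\dots,\cC_m$. Let $\cC$ be any Mori chamber. For each $x\in\cC^\circ$, there are $\gamma\in\Gamma$ and $i$ with $\gamma x\in\Sigma\cap\cC_i$. Then $\gamma\cC=\cC_i$ by Lemma~\ref{lem-face}. So the chambers form finitely many orbits.

For each $i$ such that $\cC_i$ lies in the orbit of $\cC$, fix $\gamma_i\in\Gamma$ with $\gamma_i\cC=\cC_i$. Summing over these $i$, put
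\[
\Pi=\sum_i\gamma_i^{-1}(\Sigma\cap\cC_i)\subset\cC .
\]
This cone is rational polyhedral by Lemma~\ref{lem-nef}. For $x$, $\gamma$ and $i$ as above, the element $\gamma_i^{-1}\gamma$ stabilizes $\cC$ and moves $x$ into $\Pi$. So the action of the stabilizer on $\cC$ is of polyhedral type, and $\cC^+\subset\cC$ by Lemma~\ref{lem-closure}. Conversely, each point of $\cC$ lies in a rational polyhedral subcone of $\Eff(X)$, and hence in $\cC^+$ by Lemma~\ref{lem-nef}. This proves (4).

$(4)\Rightarrow(3)$. By Proposition~\ref{prop-cover} and Lemma~\ref{lem-face}, a chamber is small if and only if its interior meets $\Movo(X)$. So $\Gamma$ permutes the small chambers, and (3) is a special case of (4).

$(3)\Rightarrow(1')$. Choose one small chamber in each orbit, and a fundamental domain on each of them for its stabilizer. The sum $\Pi$ of these domains is a rational polyhedral subcone of $\Move(X)$. By Proposition~\ref{prop-cover}, we have $\Movo(X)\subset\Gamma\cdot\Pi$. Lemma~\ref{lem-closure} then gives $\Movp(X)=\Gamma\cdot\Pi\subset\Eff(X)$.
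\end{proof}

\section{Examples}\label{sec-examples}

We prove Proposition~\ref{prop-sharp}. We write $\langle u,v\rangle$ for the closed cone generated by $u$ and $v$.

By \cite[Corollary 2.9]{Mo84}, there is a K3 surface $S$ with $\mathrm{Pic}(S)=\ZZ H\oplus\ZZ W$, where $H^2=4$, $H\cdot W=0$ and $W^2=-8$. No nonzero integral class has square $0$, $2$ or $-2$. After a choice of sign, the nef and pseudo-effective cones of $S$ are therefore both equal to $\{xH+yW:x\ge\sqrt2\,|y|\}$. By \cite{SD74}, the class $H$ embeds $S$ as a quartic in $\PP^3$, and $|5H+W|$ contains a smooth irreducible curve $C$. Put $t_0=5+\sqrt2$. Then
\begin{equation}\label{eq-threshold}
tH-C\text{ is nef}\iff tH-C\text{ is pseudo-effective}\iff t\ge t_0 .
\end{equation}

\subsection{The threefold}

Let $X_3$ be the blow-up of $\PP^3$ along $C$, with hyperplane class $h$ and exceptional divisor $e$. The strict transform of $S$ is isomorphic to $S$, and we denote it by the same letter. Its class is $4h-e=-K_{X_3}$.

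For $t\ge t_0$, the class $th-e=[S]+(t-4)h$ is nonnegative on curves not contained in $S$. By \eqref{eq-threshold}, it is nonnegative on curves in $S$ as well. So it is nef.

A prime divisor other than $e$ and $S$ has class $ah-be$ with $b\ge0$. Its restriction to $S$ is effective, so $a\ge t_0b$. It follows that
\[
\Eff(X_3)=\langle e,\,4h-e\rangle,\qquad
\Move(X_3)=\Nefe(X_3)=\langle h,\,t_0h-e\rangle .
\]
The first cone is rational polyhedral, and the second has an irrational edge. By Corollary~\ref{cor-domain}, (2) holds while (1) and (3a) fail. This proves (a).

\subsection{The fourfold}

View $\PP^3$ as the hyperplane $\{x_4=0\}$ of $\PP^4$. Let $X_4$ be the blow-up of $\PP^4$ along $C$, with classes $h$ and $e$ as before. The strict transform of the hyperplane is $X_3$, of class $h-e$.

Let $\phi$ be the equation of $S$, and let $Q$ be the strict transform of the smooth quartic $\{\phi+x_4^4=0\}$. It has class $4h-e$. The divisor $X_3+Q$ has simple normal crossings and class $5h-2e=-K_{X_4}$.

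A prime divisor other than $e$ and $X_3$ has class $ah-be$ with $b\ge0$, and restriction to $X_3$ gives $a\ge4b$. The class $4h-e$ is movable, because it contains both $Q$ and the sum of $X_3$ with the pullback of a general cubic. Finally, $th-e=[X_3]+(t-1)h$ is nef exactly when its restriction to $X_3$ is, that is, when $t\ge t_0$. Hence
\[
\Eff(X_4)=\langle e,\,h-e\rangle,\quad
\Move(X_4)=\langle h,\,4h-e\rangle,\quad
\Nefe(X_4)=\langle h,\,t_0h-e\rangle .
\]
By Corollary~\ref{cor-domain}, (1) and (2) hold while (3a) fails. This proves (b).

\subsection{The abelian surface}

Let $X=E\times E$, where $E$ is an elliptic curve without complex multiplication. Then $\Lambda$ is the lattice of integral symmetric $2\times2$ matrices, and $\Eff(X)\cap\Lambda$ consists of the positive semidefinite ones. The group $\SL_2(\ZZ)$ acts through automorphisms of $X$, by $A\mapsto gAg^{\mathsf T}$.

A positive semidefinite form $ax^2+2bxy+cy^2$ is $\SL_2(\ZZ)$-equivalent to one with $|b|\le\min(a,c)$. Such a form equals
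\[
(a-|b|)x^2+(c-|b|)y^2+|b|(x\pm y)^2 .
\]
So the matrices $vv^{\mathsf T}$, with $v\in\ZZ^2$ primitive, generate the monoid $\Eff(X)\cap\Lambda$.

B.~H.~Neumann \cite{Ne33} constructed subgroups of infinite index in $\SL_2(\ZZ)$ that act transitively on primitive vectors. Let $\Gamma$ be the image of one of them in $\GL(\Lambda)$. The generators above form a single $\Gamma$-orbit.

Suppose that $\Gamma\cdot\Pi=\Eff(X)$ for a rational polyhedral cone $\Pi$, and pick an ample class $y\in\Pi$. Then every coset $\Gamma g$ in the image of $\SL_2(\ZZ)$ contains an element that maps $y$ into $\Pi$. By Lemma~\ref{lem-proper}(b), there are only finitely many such elements. This contradicts the infinite index. So (2) fails, and by Theorem~\ref{thm-main}(i) all eight statements fail. This proves (c). \qed

\end{document}
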